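\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cov}{\mathfrak{cov}}
\newcommand{\pa}{\mathfrak{par}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cfw}[1]{\mathrm{cf}\big([#1]^{\aleph_0},\subseteq\big)}
\newcommand{\covM}{\mathrm{cov}(\mathcal M)}
\newcommand{\cont}{\mathfrak c}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\RR}{\mathsf R}
\newcommand{\Sq}{\mathsf S}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\chang}{(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)}

\begin{document}

\title[Coverings and partitions by Polish spaces]{Coverings and partitions by Polish spaces: short proofs}
\author{Claude}
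\date{Autonomous unpublished manuscript}

\begin{abstract}
For a completely metrizable space $X$, the least number of Polish subspaces needed to cover $X$ is $\cov(X)$, and the least number needed to partition it is $\pa(X)$. Brian showed that $\cov(X)<\pa(X)$ is consistent relative to a huge cardinal. He also computed both invariants under $L$-like hypotheses, and deduced that the strict inequality implies the existence of $0^\dagger$.

We give short proofs of these theorems. The computation is reduced to the Baire category theorem and a closing-off argument. The consistency result is obtained directly from an elementary embedding, without first forcing Chang's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the number of Polish pieces into which a non-separable completely metrizable space $X$ can be broken. Following Brian \cite{B}, write
\begin{align*}
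\cov(X)&=\text{the least size of a family of Polish subspaces with union }X,\\
\pa(X)&=\text{the least size of a pairwise disjoint such family.}
\end{align*}
Thus $\cov(X)\le\pa(X)\le|X|$. The weight of $X$ is denoted by $\wt(X)$. A space is \emph{locally $<\!\kappa$-like} if each of its nonempty open sets has a nonempty open subset of weight $<\kappa$.

We reprove the three main results of \cite{B}:
\begin{itemize}
\item[$\circ$] Both invariants equal $\wt(X)$ when $\aleph_0<\wt(X)<\aleph_\w$.
\smallskip
\item[$\circ$] Relative to a huge cardinal, it is consistent that $\cov(X)<\pa(X)$ for $X=\w_\w^\w$, and for every completely metrizable $X$ of weight $<\cont$ containing a copy of this space. A supercompact cardinal also suffices.
\smallskip
\item[$\circ$] Let $\kappa=\wt(X)$ be uncountable. Assume $\square^{***}_{\w_1,\mu}$ and $\cfw{\mu}=\mu^+$ for all uncountable $\mu\le\kappa$ of cofinality $\w$. If $\cf(\kappa)=\w$ and some closed subspace of $X$ is not locally $<\!\kappa$-like, both invariants equal $\kappa^+$. Otherwise both equal $\kappa$. As a consequence, they can differ only if $0^\dagger$ exists.
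\end{itemize}
Sections 2, 3, and 4 treat these in turn.

The main simplification is in the third result, \cite[Theorem 4.8]{B}. The original upper bound uses a point-countable base and a Jensen matrix of elementary submodels, which is supplied by a theorem of Fuchino and Soukup \cite{FuSo}. We use neither. We list a cofinal family of separable closed sets in any order, and observe that enough of its initial unions are already $F_\sigma$ (Lemma~\ref{lem:key}). The original lower bound constructs a closed copy of $\kappa^\w$ from discrete families of open sets. We replace that construction with one application of the Baire category theorem. The induction on weight and its division into cases are Brian's.

Brian later gave a short argument for the spaces $\kappa^\w$ \cite[Theorem 4.4]{B2}. It starts from a cofinal Kurepa family, and obtains this from Todorcevic's construction under the full square principle \cite[Section 7.6]{T}. The proof below needs no such auxiliary structure, and works directly from the weaker principle $\square^{***}_{\w_1,\mu}$.

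For the second result we keep Brian's plan, which is to find a Polish subspace meeting uncountably many pieces of a given partition. His proof quotes the consistency of Chang's conjecture for $\aleph_\w$, its preservation by ccc forcing, and a theorem of Fremlin and Shelah. We use only a consequence of Chang's conjecture whose consistency and preservation follow from counting arguments, and we include a short proof of the Fremlin--Shelah theorem.

Apart from textbook topology and set theory, the only results used without proof are two facts from inner model theory. They enter at the very end, in the passage to $0^\dagger$.

\section{$\cov$ and $\pa$ in $\zfc$}

Weights are understood to be infinite, and empty pieces of partitions are discarded. In $\kappa^\w$ the cardinal $\kappa$ is discrete, and $\w_\w^\w$ means $(\w_\w)^\w$. The cardinal $\cfw{\kappa}$ is the least size of a family of countable subsets of $\kappa$ such that every countable subset of $\kappa$ is included in one of them.

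We use the following facts about metrizable spaces freely (see \cite{E}). A point in the closure of a set is in the closure of a countable subset. The completely metrizable subspaces of a completely metrizable space are its $G_\delta$ sets. Weight equals density, so taking the closure does not change the weight, and a union of $\theta$ sets of weight $\le\theta$ has weight $\le\theta$. In particular, if $\kappa_0<\kappa_1<\cdots$ are infinite cardinals with supremum $\kappa$, then
\begin{equation}\label{eq:split}
\text{a union of $\le\kappa$ separable sets has the form }\bigcup_{n<\w}A_n\text{ with }\wt(A_n)\le\kappa_n.
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $X$ be completely metrizable, of uncountable weight $\kappa$.
\begin{enumerate}
\item[(a)] $\cov(X)\ge\kappa$.
\item[(b)] There is a family of at most $\cfw{\kappa}$ separable closed sets such that every separable subset of $X$ is included in one of them. Hence $\cov(X)\le\cfw{\kappa}$.
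\item[(c)] If $\cf(\kappa)=\w$ and some closed subspace of $X$ is not locally $<\!\kappa$-like, then $\cov(X)>\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A union of fewer than $\kappa$ separable sets has weight $<\kappa$.

(b) Fix a dense set $Q$ of size $\kappa$. Every separable set lies in the closure of a countable subset of $Q$. So take the closures of the members of a cofinal family in $[Q]^{\aleph_0}$.

(c) The closed subspace has a nonempty relatively open subset $Y$ whose nonempty open subsets all have weight $\kappa$. Every subset of $Y$ of weight $<\kappa$ is then nowhere dense in $Y$. If $\cov(X)\le\kappa$, then $Y$ is meager in itself by \eqref{eq:split}. This is impossible, as $Y$ is completely metrizable.
\end{proof}

For the upper bounds on $\pa(X)$, we cut $X$ into $G_\delta$ sets of smaller weight. Call a set \emph{$\kappa$-small} if it is a countable union of closed sets of weight $<\kappa$.

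\begin{lemma}\label{lem:chain}
Let $\lambda$ be an infinite cardinal. Suppose a metrizable space $X$ is the union of a nondecreasing sequence $\seq{X_\alpha}{\alpha<\lambda}$ of $\kappa$-small sets, with $X_\alpha=\bigcup_{\beta<\alpha}X_\beta$ whenever $\cf(\alpha)>\w$. Then $X$ can be partitioned into at most $\lambda$ sets, each a $G_\delta$ of weight $<\kappa$.
\end{lemma}

\begin{proof}
Put $Z_\alpha=\bigcup_{\beta<\alpha}X_\beta$. The layers $X_\alpha\setminus Z_\alpha$ partition $X$. If a layer is nonempty, then $\alpha$ has a countable cofinal subset, so $Z_\alpha$ is $F_\sigma$. Write $X_\alpha=\bigcup_nF_n$ with each $F_n$ closed and of weight $<\kappa$. The $G_\delta$ sets $F_n\setminus(Z_\alpha\cup\bigcup_{m<n}F_m)$ partition the layer.
\end{proof}

The two cases of the next lemma correspond to Theorem 2.4 and one half of Theorem 4.1 of \cite{B}. The second case is the same kernel argument as there; compare Stone \cite{St}.

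\begin{lemma}\label{lem:easy}
Let $X$ be metrizable, of uncountable weight $\kappa$. Suppose that $\cf(\kappa)>\w$, or that every closed subspace of $X$ is locally $<\!\kappa$-like. Then $X$ can be partitioned into at most $\kappa$ sets, each a $G_\delta$ of weight $<\kappa$.
\end{lemma}

\begin{proof}
In the first case let $\{q_\xi:\xi<\kappa\}$ be dense, and put $X_\alpha=\overline{\{q_\xi:\xi<\alpha\}}$. Whenever $\alpha\le\kappa$ has uncountable cofinality, its countable subsets are bounded, so $X_\alpha=\bigcup_{\beta<\alpha}X_\beta$. Apply Lemma~\ref{lem:chain}.

In the second case fix a base of size $\kappa$. As long as $K_\alpha=X\setminus\bigcup_{\beta<\alpha}U_\beta$ is nonempty, choose a basic set $U_\alpha$ such that $U_\alpha\cap K_\alpha$ is nonempty and has weight $<\kappa$. No basic set is chosen twice, so this stops before stage $\kappa^+$. The sets $U_\alpha\cap K_\alpha$ form the partition.
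\end{proof}

\begin{corollary}
A completely metrizable space $X$ of weight $\aleph_n$, where $0<n<\w$, satisfies $\cov(X)=\pa(X)=\aleph_n$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:easy} and induction on $n$ give $\pa(X)\le\aleph_n$. Now use Lemma~\ref{lem:bounds}(a).
\end{proof}

\section{Forcing $\cov<\pa$}

Let $\covM$ be the least number of nowhere dense sets that cover $\w^\w$. The first lemma is due to Fremlin and Shelah \cite[Theorem 3]{FrSh}. The proof is a tree construction of a familiar kind, included to keep the section self-contained.

\begin{lemma}\label{lem:FS}
If $\mathcal P$ is an uncountable partition of a Polish space $Y$ into $G_\delta$ sets, then $|\mathcal P|\ge\covM$.
\end{lemma}

\begin{proof}
Fix a complete metric and a countable base for $Y$. Call a set \emph{large} if it meets uncountably many members of $\mathcal P$. Call a nonempty closed set \emph{rich} if all its nonempty relatively open subsets are large.

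Every large $F_\sigma$ set has rich subsets of arbitrarily small diameter. Indeed, it is a countable union of closed sets of small diameter, and one of these is large. Remove from that one all relatively open subsets that are not large. Countably many of them have the same union, so the removed part is not large, and what remains is rich.

Given a rich set $F$, consider the sets
\begin{itemize}
\item[$\circ$] $F\cap U$, where $U$ is a basic open set meeting $F$;
\item[$\circ$] $F\setminus P$, where $P\in\mathcal P$ and $P\cap F$ is dense in $F$.
\end{itemize}
There is at most one set of the second kind, by the Baire category theorem. So these are countably many large $F_\sigma$ sets, and every member of $\mathcal P$ misses one of them.

We can therefore choose rich sets $F_s$ for $s\in\w^{<\w}$ recursively, so that $F_{s^\frown n}\sub F_s$ has diameter at most $2^{-|s|}$, and so that for every $s$ and every $P\in\mathcal P$ there is an $n$ with $F_{s^\frown n}\cap P=\emptyset$. For $z\in\w^\w$ let $h(z)$ be the unique point of $\bigcap_kF_{z\restriction k}$. The sets $h^{-1}[P]$, for $P\in\mathcal P$, are nowhere dense and cover $\w^\w$.
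\end{proof}

For infinite cardinals $\nu<\mu$, consider the following principle.
\begin{quote}
$\RR(\mu,\nu)$: For every sequence $\seq{a_\alpha}{\alpha<\mu^+}$ of subsets of $\mu$ of size $\le\nu$, some set of size $\le\nu$ includes $a_\alpha$ for $\nu^+$ many $\alpha$.
\end{quote}
The instance we need is $\RR(\aleph_\w,\aleph_0)$, which appears in Blass \cite{Bl}. It follows from Chang's conjecture $\chang$. To see this, choose functions $f_n:\w_{\w+1}\to\w_\w$ with $a_\alpha\sub\{f_n(\alpha):n<\w\}$. Chang's conjecture gives an uncountable $N\sub\w_{\w+1}$, closed under every $f_n$, with $N\cap\w_\w$ countable. This countable set includes $a_\alpha$ for all $\alpha\in N$.

\begin{lemma}\label{lem:preserve}
If $\RR(\mu,\nu)$ holds in $V$, then $\RR(\mu,|\nu|)$ holds after forcing with a poset that either
\begin{enumerate}
\item[(a)] has the $\nu^+$-chain condition, or
\item[(b)] has size $<\mu$ and adds no $\nu$-sequences of ordinals.
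\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\nu^+$, $\mu$, and $\mu^+$ remain cardinals. Let $\seq{a_\alpha}{\alpha<\mu^+}$ be given in the extension $V[G]$, and fix a name for it.

In case (a), there is a sequence $\seq{b_\alpha}{\alpha<\mu^+}\in V$ with $a_\alpha\sub b_\alpha\sub\mu$ and $|b_\alpha|^V\le\nu$. Apply $\RR(\mu,\nu)$ to it in $V$.

In case (b), each $a_\alpha$ is a ground model set of size $\le\nu$ there, so its value is decided by a condition in $G$. One condition $p\in G$ does this for $\mu^+$ many $\alpha$. The subsequence of all terms decided by $p$ lies in $V$, and we apply $\RR(\mu,\nu)$ to that.
\end{proof}

The next proof borrows its outline from the consistency proofs for Chang's conjecture by Levinski, Magidor, and Shelah \cite{LMS} and by Eskew and Hayut \cite{EH,EH2}: reflect the pair $(\mu^+,\mu)$, then collapse. In particular, \cite[Section 3]{EH2} also treats counterexamples for all smaller cardinals simultaneously, and already obtains Chang's conjecture for $\aleph_\w$ from a supercompact cardinal. Aiming only for $\RR$ lets us separate the reflection from the forcing, and makes both steps short.

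\begin{lemma}\label{lem:reflect}
If there is a huge cardinal or a supercompact cardinal, then $\RR(\aleph_\w,\aleph_0)$ holds in a forcing extension.
\end{lemma}

\begin{proof}
Let $\kappa$ be such a cardinal. Put $\mu_n=(2^\kappa)^{+n}$ and $\mu=\sup_n\mu_n$. Hausdorff's formula gives $\mu_n^\kappa=\mu_n$. Fix an elementary embedding $j:V\to M$ with critical point $\kappa$, such that $j(\kappa)>\mu^+$ and $M$ is closed under $\mu^+$-sequences. (A huge embedding qualifies, because $j(\kappa)$ is then inaccessible.)

We claim that $\RR(\mu,\nu)$ holds for some infinite cardinal $\nu<\kappa$. If not, choose a counterexample $\seq{a^\nu_\alpha}{\alpha<\mu^+}$ for each such $\nu$, and put
\[
t(\alpha,n)=\seq{a^\nu_\alpha\cap\mu_n}{\nu<\kappa\text{ an infinite cardinal}}.
\]
Since $\mu_n^\kappa=\mu_n$, the range $T$ of $t$ has size $\le\mu$. In $M$, the set $j[\mu^+]$ has size $\mu^+$, while $j(t)$ maps $j[\mu^+]\times\w$ into $j[T]$, which has size $\le\mu$. As $\mu<j(\kappa)$, elementarity gives an infinite cardinal $\nu<\kappa$ and a set $I\sub\mu^+$ with
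\[
|I|=\nu^+\qquad\text{and}\qquad|t[I\times\w]|\le\nu.
\]
For this $\nu$ there are at most $\nu$ distinct sets $a^\nu_\alpha\cap\mu_n$ with $\alpha\in I$ and $n<\w$. Their union has size $\le\nu$ and includes $a^\nu_\alpha$ for every $\alpha\in I$. This contradiction proves the claim.

Now collapse $2^\kappa$ to $\nu^+$ with conditions of size $\le\nu$. This poset has size $2^\kappa<\mu$ and adds no $\nu$-sequences, so it preserves $\RR(\mu,\nu)$ by Lemma~\ref{lem:preserve}(b). It makes $\mu=\nu^{+\w}$. Then make $\nu$ countable with finite conditions. This poset has size $\nu$, so it makes $\mu=\aleph_\w$, and $\RR(\aleph_\w,\aleph_0)$ holds by Lemma~\ref{lem:preserve}(a).
\end{proof}

\begin{theorem}\label{thm:model}
Suppose $V$ satisfies $\RR(\aleph_\w,\aleph_0)$, and work in a ccc extension of $V$ in which $\covM=\cont$. If $X$ is completely metrizable, has weight $\kappa\le\cont$, and contains a copy of $\w_\w^\w$, then
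\[
\aleph_{\w+1}\le\cov(X)\le(\kappa^{\aleph_0})^V\qquad\text{and}\qquad\pa(X)=\cont.
\]
\end{theorem}

\begin{proof}
By the ccc, $([\kappa]^{\aleph_0})^V$ is cofinal in $[\kappa]^{\aleph_0}$, so $\cov(X)\le(\kappa^{\aleph_0})^V$ by Lemma~\ref{lem:bounds}(b). Also $\pa(X)\le|X|\le\kappa^{\aleph_0}=\cont$.

Regard $\w_\w^\w$ as a subspace of $X$. Polish subspaces of $X$ have Polish traces on it. By Lemma~\ref{lem:bounds}(c), every covering of $X$ by Polish spaces therefore has at least $\aleph_{\w+1}$ members that meet $\w_\w^\w$. In particular $\cov(X)\ge\aleph_{\w+1}$.

Given a partition $\mathcal P$ of $X$ into Polish spaces, we can thus choose points $x_\alpha\in\w_\w^\w$, for $\alpha<\w_{\w+1}$, from distinct pieces. By Lemma~\ref{lem:preserve}(a), $\RR(\aleph_\w,\aleph_0)$ applies to the ranges of the $x_\alpha$. It gives a countable $A\sub\w_\w$ such that the Polish space $A^\w$ contains uncountably many $x_\alpha$. Applying Lemma~\ref{lem:FS} to the trace of $\mathcal P$ on $A^\w$ gives $|\mathcal P|\ge\covM=\cont$.
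\end{proof}

This yields Theorem 3.3 and Corollary 3.4 of \cite{B}.

\begin{corollary}\label{cor:model}
\leavevmode
\begin{enumerate}
\item[(a)] Assume $\gch$ and $\chang$, and let $\lambda>\aleph_{\w+1}$ be a cardinal of uncountable cofinality. Adding $\lambda$ Cohen reals forces $\cov(\w_\w^\w)=\aleph_{\w+1}$ and $\pa(\w_\w^\w)=\cont=\lambda$.
\item[(b)] If there is a huge or a supercompact cardinal, then there are forcing extensions, with $\cont>\aleph_\w$ as large as desired, in which $\cov(X)<\pa(X)$ for all completely metrizable $X$ of weight $<\cont$ containing a copy of $\w_\w^\w$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\lambda^{\aleph_0}=\lambda$, then adding $\lambda$ Cohen reals is ccc and forces $\covM=\cont=\lambda$. So (a) is immediate from Theorem~\ref{thm:model}. For (b), start from the model of Lemma~\ref{lem:reflect} and take $\lambda=(\theta^{\aleph_0})^+$ for any $\theta\ge\aleph_\w$. In that model $\lambda^{\aleph_0}=\lambda$, and $\kappa^{\aleph_0}<\lambda$ for all $\kappa<\lambda$. Add $\lambda$ Cohen reals and apply Theorem~\ref{thm:model}.
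\end{proof}

\section{Weak squares and $\cov=\pa$}

Let $\mu$ be an uncountable cardinal of cofinality $\w$. We use the following principle.
\begin{quote}
$\Sq(\mu)$: There are sets $C_\alpha\sub\mu^+$ of size $<\mu$, for $\alpha<\mu^+$, and a club $D\sub\mu^+$, such that for every $\alpha\in D$ of uncountable cofinality,
\begin{enumerate}
\item[(i)] $C_\alpha$ is an unbounded subset of $\alpha$, and
\item[(ii)] each countable subset of $C_\alpha$ is included in some $C_\beta$ with $\beta<\alpha$.
\end{enumerate}
\end{quote}

The principle $\square^{***}_{\w_1,\mu}$ of Fuchino and Soukup \cite[Section 2]{FuSo} differs from this in two ways. It puts no general restriction on the sets $C_\alpha$, and it requires the set $C_\beta$ in (ii) to be a countable subset of $\alpha$. It implies $\Sq(\mu)$. Indeed, for $\alpha\in D$ of uncountable cofinality, shrink $C_\alpha$ to an unbounded subset of size $\cf(\alpha)<\mu$. For every other $\alpha$, replace $C_\alpha$ by $\emptyset$ unless it is a countable subset of $\mu^+$. The witnesses to (ii) are unchanged.

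Jensen's $\square_\mu$ also implies $\Sq(\mu)$. For singular $\mu$, it provides clubs $C_\alpha\sub\alpha$ of order type $<\mu$, for limit $\alpha<\mu^+$, with $C_\beta=C_\alpha\cap\beta$ whenever $\beta$ is a limit point of $C_\alpha$. If $\cf(\alpha)>\w$, every countable subset of $C_\alpha$ lies below such a $\beta<\alpha$. For non-limit $\alpha$ take $C_\alpha=\emptyset$.

The next lemma handles the case left open by Lemma~\ref{lem:easy}, and replaces the Jensen matrix argument of \cite[Theorem 4.7]{B}. Taking unions along the sets $C_\alpha$ is analogous to the usual way of getting good scales from square principles by taking suprema along them; compare \cite{FM}.

\begin{lemma}\label{lem:key}
Let $\kappa>\cf(\kappa)=\w$, and assume $\Sq(\kappa)$ and $\cfw{\kappa}=\kappa^+$. Let $X$ be completely metrizable of weight $\kappa$, and suppose $\cov(F)\le\kappa$ for every closed $F\sub X$ of weight $<\kappa$. Then $X$ can be partitioned into at most $\kappa^+$ sets, each a $G_\delta$ of weight $<\kappa$.
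\end{lemma}

\begin{proof}
List the family from Lemma~\ref{lem:bounds}(b) as $\seq{P_\xi}{\xi<\kappa^+}$, and put $X_\alpha=\bigcup_{\xi<\alpha}P_\xi$. A closed set of weight $<\kappa$ is covered by $\kappa$ separable sets, hence by $\kappa$ of the $P_\xi$. So it is included in $X_\alpha$ for some $\alpha<\kappa^+$.

Fix infinite cardinals $\kappa_n$ increasing to $\kappa$. By \eqref{eq:split}, for each $\gamma<\kappa^+$ we can write $X_\gamma=\bigcup_nA_{\gamma,n}$ with $\wt(A_{\gamma,n})\le\kappa_n$. Let $\seq{C_\alpha}{\alpha<\kappa^+}$ and $D$ witness $\Sq(\kappa)$, and put
\[
F_{\alpha,n}=\overline{\bigcup_{\gamma\in C_\alpha}A_{\gamma,n}}.
\]
This closed set has weight at most $|C_\alpha|+\kappa_n<\kappa$. Hence there is a function $g:\kappa^+\to\kappa^+$ with $\bigcup_nF_{\alpha,n}\sub X_{g(\alpha)}$ for all $\alpha$.

Let $E$ be the set of $\alpha\in D$ that have uncountable cofinality and are closed under $g$. We claim that
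\[
X_\alpha=\bigcup_nF_{\alpha,n}\qquad\text{for every }\alpha\in E.
\]
By (i), $X_\alpha=\bigcup_{\gamma\in C_\alpha}X_\gamma\sub\bigcup_nF_{\alpha,n}$. Conversely, let $x\in F_{\alpha,n}$. Then $x$ is in the closure of $\bigcup_{\gamma\in c}A_{\gamma,n}$ for some countable $c\sub C_\alpha$. By (ii), $c\sub C_\beta$ for some $\beta<\alpha$, and so $x\in F_{\beta,n}\sub X_{g(\beta)}\sub X_\alpha$.

Thus $X_\alpha$ is $\kappa$-small for $\alpha\in E$. The set $E$ is unbounded in $\kappa^+$ and contains its limit points below $\kappa^+$ of uncountable cofinality. So Lemma~\ref{lem:chain} applies to the sets $X_\alpha$, $\alpha\in E$, listed in order.
\end{proof}

The following theorem contains \cite[Theorem 4.8]{B}.

\begin{theorem}\label{thm:main}
Let $X$ be completely metrizable, of uncountable weight $\kappa$. Suppose that $\Sq(\mu)$ and $\cfw{\mu}=\mu^+$ hold for every uncountable $\mu\le\kappa$ of cofinality $\w$.
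\begin{itemize}
\item[$\circ$] If $\cf(\kappa)=\w$ and some closed subspace of $X$ is not locally $<\!\kappa$-like, then $\cov(X)=\pa(X)=\kappa^+$.
\item[$\circ$] Otherwise $\cov(X)=\pa(X)=\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\lambda$ be the asserted value. Lemma~\ref{lem:bounds} gives $\cov(X)\ge\lambda$. By induction on $\kappa$, every completely metrizable $Y$ of weight $<\kappa$ satisfies
\[
\cov(Y)\le\pa(Y)\le\wt(Y)^+\le\kappa,
\]
this being trivial for separable $Y$. So Lemma~\ref{lem:key} in the first case, or Lemma~\ref{lem:easy} in the second, partitions $X$ into at most $\lambda$ such spaces $Y$. Partitioning each of them in turn gives $\pa(X)\le\lambda\cdot\kappa=\lambda$.
\end{proof}

As in \cite{B}, only cardinals below the continuum matter for the equality.

\begin{corollary}\label{cor:c}
If $\Sq(\mu)$ and $\cfw{\mu}=\mu^+$ hold for every uncountable $\mu<\cont$ of cofinality $\w$, then $\cov(X)=\pa(X)$ for all completely metrizable $X$. For non-separable $X$, the common value is $|X|$ if $|X|>\cont$, and is given by Theorem~\ref{thm:main} otherwise.
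\end{corollary}

\begin{proof}
The separable case is trivial. Polish spaces have at most $\cont$ points, so $|X|>\cont$ implies $|X|\le\cov(X)\le\pa(X)\le|X|$. If $|X|\le\cont$, then $\wt(X)\le\cont$, and Theorem~\ref{thm:main} applies because $\cf(\cont)>\w$.
\end{proof}

For the same reason, $\Sq(\mu)$ is needed in Theorem~\ref{thm:main} only for $\mu<\cont$. At a step $\kappa>\cont$ of the induction, the bound $\pa(X)=\cov(X)\le\cfw{\kappa}$ can replace Lemma~\ref{lem:key}.

Finally, we quote two consequences of the nonexistence of $0^\dagger$. Both are also used in \cite{B}.
\begin{enumerate}
\item[(I)] There is an inner model $W$ of $\zfc+\gch$ such that every uncountable set of ordinals is included in a member of $W$ of the same cardinality (Dodd and Jensen \cite{DJ,DJ2}).
\item[(II)] $\square_\mu$ holds for every singular cardinal $\mu$. In fact, its failure gives an inner model with a Woodin cardinal \cite{JS,SZ}.
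\end{enumerate}

\begin{theorem}
If $0^\dagger$ does not exist, then $\cov(X)=\pa(X)$ for all completely metrizable $X$.
\end{theorem}

\begin{proof}
Let $\mu>\cf(\mu)=\w$. By (II), $\Sq(\mu)$ holds. By (I), every countable subset of $\mu$ is included in a set $b\in W$ with $b\sub\mu$ and $|b|=\aleph_1$. There are at most $|(2^\mu)^W|\le\mu^+$ such sets $b$. For each of them, the proper initial segments of an enumeration in type $\w_1$ are cofinal among its countable subsets. Hence $\cfw{\mu}\le\mu^+$. Equality holds because $\mu<\cov(\mu^\w)\le\cfw{\mu}$ by Lemma~\ref{lem:bounds}. Now apply Corollary~\ref{cor:c}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} A. Blass, \emph{On the divisible parts of quotient groups}, arXiv:math/9310210.

\bibitem{B} W. Brian, \emph{Covering versus partitioning with Polish spaces}, Fund. Math. \textbf{260} (2023), 21--39. Theorem numbers refer to arXiv:2101.10088.

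\bibitem{B2} W. Brian, \emph{The Borel partition spectrum at successors of singular cardinals}, arXiv:2210.11962.

\bibitem{DJ} A. Dodd and R. Jensen, \emph{The covering lemma for $K$}, Ann. Math. Logic \textbf{22} (1982), 1--30.

\bibitem{DJ2} A. Dodd and R. Jensen, \emph{The covering lemma for $L[U]$}, Ann. Math. Logic \textbf{22} (1982), 127--135.

\bibitem{E} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{EH} M. Eskew and Y. Hayut, \emph{On the consistency of local and global versions of Chang's Conjecture}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2879--2905.

\bibitem{EH2} M. Eskew and Y. Hayut, \emph{Global Chang's Conjecture and singular cardinals}, arXiv:1812.11768.

\bibitem{FM} M. Foreman and M. Magidor, \emph{A very weak square principle}, J. Symbolic Logic \textbf{62} (1997), 175--196.

\bibitem{FrSh} D. H. Fremlin and S. Shelah, \emph{On partitions of the real line}, Israel J. Math. \textbf{32} (1979), 299--304.

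\bibitem{FuSo} S. Fuchino and L. Soukup, \emph{More set-theory around the weak Freese--Nation property}, Fund. Math. \textbf{154} (1997), 159--176.

\bibitem{JS} R. Jensen and J. Steel, \emph{$K$ without the measurable}, J. Symbolic Logic \textbf{78} (2013), 708--734.

\bibitem{LMS} J.-P. Levinski, M. Magidor, and S. Shelah, \emph{Chang's conjecture for $\aleph_\omega$}, Israel J. Math. \textbf{69} (1990), 161--172.

\bibitem{SZ} E. Schimmerling and M. Zeman, \emph{Square in core models}, Bull. Symbolic Logic \textbf{7} (2001), 305--314.

\bibitem{St} A. H. Stone, \emph{Kernel constructions and Borel sets}, Trans. Amer. Math. Soc. \textbf{107} (1963), 58--70.

\bibitem{T} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, Basel, 2007.

\end{thebibliography}

\end{document}
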